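\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pr}{\partial}
\newcommand{\Td}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\tb}{\operatorname{tb}}
\newcommand{\rot}{\operatorname{rot}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Strongly pseudoconvex immersions]{On strongly pseudoconvex immersions and the eversion of CR spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a closed connected oriented three dimensional manifold and let $Y$ be a complex surface. We prove the following. (I) Every immersion $f_0:X\to Y$ is regularly homotopic to a strongly pseudoconvex immersion which is arbitrarily $C^0$ close to $f_0$. (II) Every positive contact structure homotopic to the complex tangencies of $f_0$, tight or overtwisted, is induced by a strongly pseudoconvex immersion regularly homotopic to $f_0$. In particular, a closed contact three-manifold has a strongly pseudoconvex immersion into $\C^2$ if and only if its Euler class vanishes. (III) The unit sphere of $\C^n$, $n\geq2$, is regularly homotopic in $\C^n$ to a strongly pseudoconcave immersion if and only if $n=2$ or $n$ is odd. This disproves the conjecture of Hill and Nacinovich that $S^5$ is the only sphere with a strongly pseudoconvex CR structure that can be turned inside out.
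\end{abstract}

\maketitle \tableofcontents

\section{Introduction and statement of the main results}\label{s-intro}

Let $X$ be a closed connected oriented manifold of dimension $2n-1$, $n\geq2$, and let $f:X\to\C^n$ be an immersion with positive definite Levi form. If $f$ is an embedding, then $X$ bounds a Stein domain. For $n\geq3$ this is true for all immersions, by the filling theorem of Rossi~\cite{Ro65} (see Lemma~\ref{l-fill}). Strong pseudoconvexity then restricts the topology of $X$, the induced contact structure and the regular homotopy class of $f$.

For $n=2$ there is no filling theorem. A finite cover of the boundary of an immersed Stein domain is again immersed, and it need not be fillable. Rossi's example, the double cover of the boundary of a thin tube around a totally real sphere, is of this kind. It is natural to ask how much rigidity is left, and whether the sign of the Levi form can change during a deformation.

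(I) Which closed three-manifolds have strongly pseudoconvex immersions into $\C^2$, or into a given complex surface? Which regular homotopy classes contain one?

(II) Which contact structures are induced by such immersions?

(III) Which spheres carry a strongly pseudoconvex CR structure that can be deformed, through CR structures, into a strongly pseudoconcave one?

Question (III) is due to Hill and Nacinovich~\cite{HN26}, who say that such a structure can be \emph{turned inside out}. They obtain an example on $S^5$ from a complex structure on $S^6$, and they conjecture that no other sphere carries one.

We know of no earlier answer to (I) or (II). The closest result is the theorem of Lawson and Michelsohn~\cite{LM84} on approximation by immersions of positive mean curvature. In complex surfaces, the handle constructions of Eliashberg~\cite{El90} and Gompf~\cite{Go98} produce strongly pseudoconvex boundaries of Stein domains. Kasuya and Zuddas~\cite{KZ24} realize every closed contact three-manifold as the concave boundary of a complex surface, and Gompf~\cite{Go20} embeds every closed oriented three-manifold as a topologically pseudoconvex hypersurface. In these two results the complex surface is constructed to fit the manifold. In this paper the surface is given, and we show that the only obstructions in (I) and (II) are homotopical. We also disprove the conjecture in (III).

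To state the results we need one definition; further conventions are collected in section~\ref{s-prelim}. Let $(Y,J)$ be a complex manifold of dimension $n$ and let $f:X\to Y$ be a smooth immersion. Extend $f$ to an orientation preserving local diffeomorphism of $V=X\times(-1,1)$ into $Y$. Here $y$ denotes the last coordinate, and $V$ is oriented by $\pr_y$ followed by the orientation of $X$. We give $V$ the induced complex structure and call it a \emph{collar} of $f$. Put $d^cu=-du\circ J$ and
\[\xi_f=TX\cap J(TX)=\ker(d^cy|_{TX}).\]
We orient $\xi_f$ by $J$.

\begin{defn}\label{d-psc}
The immersion $f$ is \emph{strongly pseudoconvex} if $dd^cy(e,Je)>0$ for all $0\neq e\in\xi_f$. It is \emph{strongly pseudoconcave} if the opposite inequality holds.
\end{defn}

Reversing the orientation of $X$ interchanges the two notions. If $n=2$ and $f$ is strongly pseudoconvex, then $\xi_f$ is a positive contact structure. Our first result answers (I).

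\begin{thm}\label{t-main}
Let $X$ be a closed connected oriented three-manifold, let $Y$ be a complex surface and let $f_0:X\to Y$ be an immersion. Every $C^0$ neighbourhood of $f_0$ contains a strongly pseudoconvex immersion $f$ which is regularly homotopic to $f_0$. Moreover, $f$ can be chosen so that $\xi_f$ is overtwisted.
\end{thm}

There is no assumption on the Levi form of $f_0$. The theorem applies, for instance, to Levi-flat and to strongly pseudoconcave hypersurfaces. The next result answers (II); in it we do not claim $C^0$ closeness.

\begin{thm}\label{t-contact}
Let $X$, $Y$ and $f_0$ be as in Theorem~\ref{t-main}. Let $\xi$ be a positive contact structure on $X$ which is homotopic to $\xi_{f_0}$ as an oriented plane field. Then $f_0$ is regularly homotopic to a strongly pseudoconvex immersion $f$ with $\xi_f=\xi$.
\end{thm}

Write $e(\xi)\in H^2(X;\Z)$ for the Euler class of $\xi$.

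\begin{cor}\label{c-euler}
Let $\xi$ be a positive oriented contact structure on a closed connected oriented three-manifold $X$.
\begin{enumerate}
\item A continuous map $g$ from $X$ to a complex surface $Y$ is homotopic to a strongly pseudoconvex immersion inducing $\xi$ if and only if $g^*c_1(Y)=e(\xi)$.
\item There is a strongly pseudoconvex immersion $X\to\C^2$ inducing $\xi$ if and only if $e(\xi)=0$.
\item In all cases, $\xi$ carries a strongly pseudoconvex CR structure which admits a CR immersion into $\C^3$.
\end{enumerate}
\end{cor}

\begin{rem}
A compact strongly pseudoconvex CR three-manifold which \emph{embeds} in some $\C^N$ is holomorphically fillable, so its contact structure is tight~\cite{El90b}. Some oriented three-manifolds have no positive tight contact structure at all~\cite{EH01}. By Corollary~\ref{c-euler}, the existence of global CR functions which give a local embedding at every point restricts neither the manifold nor the contact structure.
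\end{rem}

We turn to (III). Let $\iota:S^{2n-1}\to\C^n$ be the inclusion of the unit sphere, oriented as the boundary of the ball.

\begin{thm}\label{t-evert}
Let $n\geq2$. The immersion $\iota$ is regularly homotopic in $\C^n$ to a strongly pseudoconcave immersion if and only if $n=2$ or $n$ is odd.
\end{thm}

A regular homotopy induces a smooth family of CR structures together with a smooth family of characteristic forms $d^cy|_{TX}$. Hence we get

\begin{cor}\label{c-HN}
The standard CR structure on $S^k$ can be turned inside out for $k=3$ and for every $k=4m+1$, $m\geq1$. In particular, the conjecture of~\cite{HN26} is false.
\end{cor}

\begin{rem}
For $k=5$ our proof does not use a complex structure on $S^6$. For $k=3$ integrability is automatic, and a homotopy of abstract CR structures already follows from the theorem of Lutz and Martinet (see~\cite[Chapter 4]{Ge08}); the point is that all the structures can be induced from $\C^2$. For $k=4m+3\geq7$, Theorem~\ref{t-evert} excludes only homotopies induced by immersions into $\C^n$. We do not decide whether abstract homotopies exist in those dimensions.
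\end{rem}

\subsection{The curls}

The proof of Theorem~\ref{t-main} has two steps. On graphs over $X$, the linearized Levi form is a second order operator which is elliptic in the directions of $\xi_{f_0}$. Using this, we construct a small piecewise smooth graph which is strongly pseudoconvex except for creases along disjoint tori. In a complex surface these tori can be made totally real, so that thin tubes around them are strongly pseudoconvex. We then replace each crease by a curl which runs around such a tube. For $n\geq3$ a submanifold of real codimension two is never totally real, and this step is impossible.

Curls are the classical device for approximating plane curves by locally convex ones. Their effect on the plane field resembles a Lutz twist along a transverse link. Theorems~\ref{t-contact} and~\ref{t-evert} use in addition the handle attachments of~\cite{El90}.

\section{Preliminaries}\label{s-prelim}

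Manifolds and maps are smooth unless stated otherwise. A real surface in a complex surface is \emph{totally real} if none of its tangent planes is a complex line. We write $\tb$ and $\rot$ for the Thurston--Bennequin invariant and the rotation number of a Legendrian unknot.

Let $\dim_\R Y=\dim X+1$. A \emph{formal immersion} of $X$ into $Y$ is a pair $(g,\Phi)$, where $g:X\to Y$ is continuous and $\Phi:\R\oplus TX\to g^*TY$ is an orientation preserving real isomorphism. Up to homotopy, $\Phi$ is determined by its restriction to $TX$. An immersion $f$ gives the formal immersion $(f,\Phi_f)$, where $\Phi_f$ is the differential of the collar map along $X$. We use the following $h$-principles (see~\cite{Hi59},~\cite{Gr86},~\cite{EM02}).

\begin{thm}\label{t-h}
\begin{enumerate}
\item The assignment $f\mapsto(f,\Phi_f)$ induces a bijection from regular homotopy classes of immersions to homotopy classes of formal immersions.
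\item If $W$ is a compact connected $m$-manifold with non-empty boundary, every trivialization of $TW$ is homotopic to the differential of an immersion $W\to\R^m$.
\item Let $D$ be the closed two-disc, let $Y$ be a complex surface, and let $g:D\to Y$ be a totally real immersion near $\pr D$. Suppose that the complexification of $dg$ extends from a neighbourhood of $\pr D$ to a complex isomorphism $TD\otimes\C\to g^*TY$. Then $g$ is homotopic, relative to a neighbourhood of $\pr D$, to a totally real immersion.
\end{enumerate}
\end{thm}

From contact topology we need three facts. For (1) and (2) see~\cite[Sections 3.3 and 4.6]{Ge08}; (3) is due to Eliashberg~\cite{El89}.

\begin{thm}\label{t-ct}
\begin{enumerate}
\item An arc in a cooriented contact three-manifold which is positively transverse near its ends can be $C^0$ approximated by a positively transverse arc which agrees with it near the ends.
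\item A contact three-manifold containing a Legendrian unknot with $\tb=0$ is overtwisted.
\item Two positive overtwisted contact structures on a closed connected three-manifold are isotopic if they are homotopic as oriented plane fields.
\end{enumerate}
\end{thm}

The \emph{trace} of Legendrian surgery on a knot $K'\subset(X',\xi')$ is the Weinstein cobordism obtained by attaching a two-handle to $X'\times[0,1]$ along $K'$. We extend its core down to the lower boundary $X'$. The core and the cocore are Lagrangian discs. The next theorem is due to Eliashberg~\cite{El90}; see also~\cite[Chapter 8]{CE12}.

\begin{thm}\label{t-El}
\begin{enumerate}
\item Let $\widehat W$ be a complex surface with compact boundary $X'$. Assume that $X'$ is strongly pseudoconvex when the coordinate $y$ increases into $\widehat W$. Let $D\subset\widehat W$ be an embedded totally real disc meeting $X'$ exactly in its boundary $K'$, which is Legendrian, and assume that $J(TD)\subset TX'$ along $K'$. Then the trace $W$ of Legendrian surgery on $K'$ embeds in $\widehat W$, with lower boundary $X'$ and core $D$, so that its upper boundary is strongly pseudoconvex and carries the contact structure given by the surgery.
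\item Let $W$ be a compact smooth domain in a complex manifold of dimension $n\geq3$. If $W$ has a handle decomposition with handles of index at most $n$, then $W$ is isotopic to a strongly pseudoconvex domain.
\end{enumerate}
\end{thm}

Finally, convex corners can be rounded in the usual way.

\begin{lem}\label{l-corner}
Let $\rho_1,\rho_2$ be real functions with independent differentials near a compact submanifold $E=\{\rho_1=\rho_2=0\}$ of a complex manifold. Assume that the domains $\{\rho_j<0\}$ are strongly pseudoconvex along $E$. Then the corner of $\{\rho_1<0,\ \rho_2<0\}$ can be rounded, in an arbitrarily small neighbourhood of $E$, so that the boundary is strongly pseudoconvex near $E$. Its outer conormal is a non-zero combination of $d\rho_1$ and $d\rho_2$ with non-negative coefficients.
\end{lem}

\begin{proof}
After replacing $\rho_j$ by $e^{A\rho_j}-1$ with $A$ large, we may assume that $\rho_1$ and $\rho_2$ are strictly plurisubharmonic near $E$. Let $h$ be a smooth convex function on $\R$ with $h(x)=|x|$ for $|x|\geq\eta$. Then $|h'|\leq1$, so $\rho_1+\rho_2+h(\rho_1-\rho_2)$ is strictly plurisubharmonic near $E$. For small $\eta$ its zero set has the required properties.
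\end{proof}

\section{Pseudoconvex graphs with totally real creases}\label{s-graph}

In this section and the next, $X$, $Y$ and $f_0$ are as in Theorem~\ref{t-main}. We work in a collar $V=X\times(-1,1)$ of $f_0$, on which we fix a Hermitian metric.

Let $\phi$ be a smooth function on an open subset of $X$ with $|\phi|<1$. Let $\theta_\phi$ be the pull-back of $d^c(y-\phi)$ by $x\mapsto(x,\phi(x))$, and put
\[\mathcal L(\phi)(x)=dd^c(y-\phi)(e,Je),\]
where $e$ is a unit complex tangent vector of the graph at $(x,\phi(x))$. Where $\mathcal L(\phi)>0$, the side $\{y<\phi\}$ is strongly pseudoconvex and $\theta_\phi$ is a contact form. In local coordinates on $X$,
\[\mathcal L(\phi)=b(x,\phi,d\phi)-\sum a^{ij}(x,\phi,d\phi)\pr_i\pr_j\phi,\qquad \sum a^{ij}\zeta_i\zeta_j=\zeta(e)^2+\zeta(Je)^2,\]
with smooth coefficients. Let $-\mathcal D$ be the linearization of $\mathcal L$ at $0$. The second order part of $\mathcal D$ is $\sum a^{ij}(x,0,0)\pr_i\pr_j$, and its quadratic form is the squared norm of $\zeta|_{\xi_{f_0}}$. At points where $|\phi|+|d\phi|\leq\frac12$ we have
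\begin{equation}\label{e-lin}
|\mathcal L(\phi)-\mathcal L(0)+\mathcal D\phi|\leq C(|\phi|+|d\phi|)(1+|\nabla^2\phi|).
\end{equation}

The aim of this section is

\begin{thm}\label{t-graph}
There exist a continuous function $\phi$ on $X$, with $\sup|\phi|$ as small as we wish, and a non-empty finite family of disjoint closed smooth solid tori $N_j\subset X$, with the following properties.
\begin{enumerate}
\item On each $N_j$, and on the closure of $X\setminus\bigcup N_j$, the function $\phi$ is smooth up to the boundary and $\mathcal L(\phi)\geq1$.
\item On each $\pr N_j$ there are a fibration $t:\pr N_j\to S^1$ by meridians and a tangent vector field $\tau$ with $dt(\tau)>0$ and $\theta_\phi(\tau)>0$. Here $\theta_\phi$ is computed from inside $N_j$.
\end{enumerate}
\end{thm}

Fix a vector field $T$ on $X$ with $\theta_0(T)=1$. We choose finitely many charts
\[(z_a,t_a):U_a\to\{z\in\R^2;\,|z|<2\}\times(-4,4),\]
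each defined near $\overline U_a$, in which $T$ is a positive multiple of $\pr_{t_a}$. We require that the sets $U'_a=\{|z_a|<1,\ |t_a|<1\}$ cover $X$ and that, for some $\Lambda\geq1$,
\begin{equation}\label{e-hol}
|z_b(x)-z_b(x')|\leq\Lambda|z_a(x)-z_a(x')|,\qquad x,x'\in U_a\cap U_b.
\end{equation}
To obtain \eqref{e-hol}, start with any finite cover by flow boxes $\Td U_\mu$, with transverse coordinates $\Td z_\mu$ and Lebesgue number $\ell$. Around each point $x$ take a flow box $(U,z,t)$ of diameter less than $\ell/2$. Take it so small that, whenever $x\in\Td U_\mu$, we have $U\subset\Td U_\mu$ and $\Td z_\mu|_U$ is a bi-Lipschitz function of $z$. Pass to a finite family whose inner parts cover $X$. Two members which meet lie in a common $\Td U_\mu$, and \eqref{e-hol} follows.

\begin{lem}\label{l-cyl}
There is a $\delta\in(0,\frac14)$ such that, for every $0<R<\frac12$, we can find finite sets $P_a\subset\{|z|<1+R\}$ with the following properties.
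\begin{enumerate}
\item Every point of $\{|z|\leq1\}$ is within distance $R/2$ of $P_a$.
\item The number of points of $P_a$ in any disc of radius $R$ is bounded independently of $R$.
\item The cylinders $C_{a,p}=\{|z_a-p|\leq\delta R,\ |t_a|\leq3\}$, for all $a$ and all $p\in P_a$, are pairwise disjoint.
\end{enumerate}
\end{lem}

\begin{proof}
For each $a$, consider the squares of a grid of mesh $R/4$ which meet the closed unit disc. We choose one point in each square, one at a time. Then (1) and (2) hold, and we only have to keep the cylinders disjoint.

Let $Q$ be the next square, in the chart $U_a$, and let $p,p'\in Q$. Suppose that $C_{a,p}$ meets an earlier cylinder $C_{b,q}$ and that $C_{a,p'}$ meets an earlier cylinder $C_{b,q'}$. By \eqref{e-hol}, $|q-q'|\leq(\Lambda+1)R$. Hence the number of earlier cylinders which obstruct some point of $Q$ is at most a constant $N$, independent of $R$ and $\delta$. If $q=q'$, then \eqref{e-hol} gives $|p-p'|\leq2(\Lambda+1)\delta R$. So the obstructed points have total area at most $4\pi N(\Lambda+1)^2\delta^2R^2$. For small $\delta$ this is less than the area $R^2/16$ of $Q$.
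\end{proof}

Fix this $\delta$. Since $T$ is transverse to $\xi_{f_0}$, in each chart the coefficients of the second $z_a$-derivatives in $\mathcal D$ form a positive definite $2\times2$ matrix. Choose $\lambda>0$ so that all these matrices have their eigenvalues in $[\lambda,\lambda^{-1}]$. The following barrier is of the type used in Hopf's lemma.

\begin{lem}\label{l-barrier}
There exist $c>0$ and a continuous function $\psi$ on $\R^2$, supported in $\{|z|\leq1\}$ and smooth on each of the closed sets $\{|z|\leq\delta\}$ and $\{|z|\geq\delta\}$, with the following property. For every symmetric matrix $(\alpha^{ij})$ with eigenvalues in $[\lambda,\lambda^{-1}]$ we have, for $|z|\neq\delta$,
\[\sum\alpha^{ij}\pr_i\pr_j\psi\leq0,\qquad\text{and}\qquad\sum\alpha^{ij}\pr_i\pr_j\psi\leq-c\ \text{ if }|z|\leq\tfrac12.\]
\end{lem}

\begin{proof}
Put $q=(1-|z|^2)^{-1}$ and $\psi=-e^{-mq}$ on $\delta\leq|z|<1$. There $\nabla q=2q^2z$ and $|\nabla^2q|=O(q^3)$, so
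\[\sum\alpha^{ij}\pr_i\pr_j\psi\leq e^{-mq}\bigl(Cmq^3-4\lambda\delta^2m^2q^4\bigr),\]
with $C$ depending only on $\lambda$. This is negative if $m$ is large. Put $\psi=0$ for $|z|\geq1$. For $|z|\leq\delta$ put $\psi=c_0-|z|^2$, where $c_0$ is chosen to make $\psi$ continuous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-graph}]
Let $\{\chi_a\}$ be a partition of unity with $\chi_a\in C^\infty_0(U'_a)$. Fix $A$ with $cA\geq\sup|\mathcal L(0)|+2$ and put
\begin{equation}\label{e-phi}
\phi=AR^2\sum_a\chi_a\sum_{p\in P_a}\psi\Bigl(\frac{z_a-p}{R}\Bigr).
\end{equation}
This function is continuous, and it is smooth off the disjoint annuli
\[E_{a,p}=\{|z_a-p|=\delta R,\ |t_a|\leq1\}\subset\pr C_{a,p}.\]
By Lemma~\ref{l-cyl}(2), the number of non-zero terms at any point is bounded. Thus, off the annuli and uniformly as $R\to0$,
\[\phi=O(R^2),\qquad d\phi=O(R),\qquad\nabla^2\phi=O(1).\]
In $\mathcal D\phi$, every term in which fewer than two derivatives fall on $\psi$ is $O(R)$. By Lemma~\ref{l-barrier}, the other terms are non-positive. By Lemma~\ref{l-cyl}(1), for each $a$ one of them is at most $-cA\chi_a$. Hence $\mathcal D\phi\leq-cA+O(R)$, and \eqref{e-lin} gives $\mathcal L(\phi)\geq1$ for small $R$.

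We also have $\theta_\phi=\theta_0+O(R)$. So for small $R$, in every chart and also for the one-sided values on the annuli,
\begin{equation}\label{e-cone}
\theta_\phi(\pr_{t_a}+v\cdot\pr_{z_a})>0\qquad\text{whenever }|v|\leq R.
\end{equation}
We now fix $R$.

It remains to complete the annuli to tori. The complement of the cylinders is connected, since they are disjoint tame balls, and $\theta_\phi$ is a contact form on it. Prolong the axis of each cylinder slightly beyond both ends. By \eqref{e-cone} this segment is positively transverse. By Theorem~\ref{t-ct}(1) we can close it up, outside all the cylinders, to a positively transverse closed curve $K_{a,p}$. Transversality is a $C^1$ open condition, so by general position these curves may be taken embedded and disjoint.

Extend the coordinates $t=t_a$, $w=z_a-p$ from a neighbourhood of the axis to coordinates $(t,w)\in S^1\times\R^2$ on a tubular neighbourhood of $K_{a,p}$. Put
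\[N_{a,p}=\{|w|\leq r(t)\}.\]
Here $r$ is smooth and equals $\delta R$ for $|t|\leq\frac32$. It equals a small constant $r_0>0$ outside $\{|t|\leq\frac52\}$, and $r_0\leq r\leq\delta R$, $|r'|\leq R$ everywhere. The part of $N_{a,p}$ over $|t|\leq3$ lies in $C_{a,p}$. So for small $r_0$ the sets $N_{a,p}$ are disjoint solid tori, and $E_{a,p}\subset\pr N_{a,p}$. Property (1) follows from \eqref{e-phi}.

The vector field $\tau=\pr_t+r'(t)\frac{w}{|w|}\cdot\pr_w$ is tangent to $\pr N_{a,p}$ and $dt(\tau)=1$. For $|t|\leq3$ we have $\theta_\phi(\tau)>0$ by \eqref{e-cone}. On the remaining part this holds for small $r_0$, because $K_{a,p}$ is positively transverse. This proves (2).
\end{proof}

\section{Curls along totally real tori and the proof of Theorem~\ref{t-main}}\label{s-curl}

Let $\phi$ and $N_j$ be as in Theorem~\ref{t-graph}. We modify the graph of $\phi$ near each $\pr N_j$ separately. Fix $j$ and write $N=N_j$.

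Choose coordinates $(p,s)\in\pr N\times\R$ near $\pr N$ in $X$, with $s<0$ inside $N$. Let $\phi^-$ and $\phi^+$ be smooth extensions across $\pr N$ of the restrictions of $\phi$ to $\{s\leq0\}$ and $\{s\geq0\}$. Since $\phi$ is continuous, $\phi^+-\phi^-=s\kappa(p,s)$ with $\kappa$ smooth. Put $u=y-\phi^-$. Then $(p,s,u)$ are coordinates on $V$ near the torus $\Sigma=\{s=u=0\}$, which we identify with $\pr N$. Near $\Sigma$, the hypersurfaces
\[H^-=\{u=0\},\qquad H^+=\{u=s\kappa(p,s)\}\]
bound the strongly pseudoconvex domains $\{u<0\}$ and $\{u<s\kappa\}$.

The torus $\Sigma$ is totally real. Indeed, a complex line tangent to $\Sigma$ would be the complex tangent line of $H^-$, and this is excluded by $\theta_\phi(\tau)>0$. Put $\rho=s^2+u^2$. At points of $\Sigma$ we have, for $e\neq0$,
\[dd^c\rho(e,Je)=2\bigl(ds(e)^2+du(e)^2+ds(Je)^2+du(Je)^2\bigr)>0.\]
Hence the tube $\{\rho<\eps^2\}$ is strongly pseudoconvex for small $\eps>0$.

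For small $\eps$, in each plane $\{p\}\times\R^2$ the curve $H^+$ crosses the circle $\rho=\eps^2$ transversally in two points. The point with $s<0$ has polar angle $\pi+\beta(p)$, where $\beta$ is smooth and $|\beta|<\pi/2$. In this plane we consider the path made of the following three pieces:
\begin{enumerate}
\item[(i)] follow $H^-$ with $s$ increasing, through the origin, up to the point $(\eps,0)$;
\item[(ii)] follow the circle $\eps(\cos\vartheta,\sin\vartheta)$ clockwise, from $\vartheta=0$ to $\vartheta=\beta(p)-3\pi$;
\item[(iii)] follow $H^+$ with $s$ increasing, through the origin and out of the disc.
\end{enumerate}
Along each piece the pseudoconvex side is on the right. Near the first corner, the pieces (i) and (ii) form the boundary of $\{u<0,\ \rho<\eps^2\}$. Near the second corner, the pieces (ii) and (iii) form the boundary of $\{\rho<\eps^2,\ u<s\kappa\}$.

As $p$ varies, these paths sweep out an immersed hypersurface with two corners. We round both by Lemma~\ref{l-corner}, leaving untouched the part of (ii) with $-\frac{5\pi}2\leq\vartheta\leq-\frac\pi2$. By the last assertion of that lemma, the result is transverse to the planes $\{p\}\times\R^2$. It can therefore be parametrized as
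\begin{equation}\label{e-curl}
\pr N\times[-2\eps,2\eps]\ni(p,s)\longmapsto(p,\gamma_p(s)),
\end{equation}
where each $\gamma_p$ is an immersed plane curve, $\gamma_p(s)=(s,0)$ near $s=-2\eps$, and $\gamma_p(s)=(s,s\kappa(p,s))$ near $s=2\eps$.

Define $f:X\to V$ by \eqref{e-curl} near each $\pr N_j$, and by $f(x)=(x,\phi(x))$ elsewhere. This is a smooth immersion whose Levi form never vanishes. The Levi form is positive on the graph part, so $f$ is strongly pseudoconvex. The $C^0$ distance from $f$ to the zero section is as small as we wish, if first $\sup|\phi|$ and then $\eps$ are small.

\begin{lem}\label{l-reg}
The immersion $f$ is regularly homotopic to the zero section of $V$.
\end{lem}

\begin{proof}
Let $\Td\phi$ be a smooth function which is uniformly close to $\phi$ and equals $\phi$ outside the sets $\{|s|<\eps\}$. Its graph $\Td f$ is isotopic to the zero section. By Theorem~\ref{t-h}(1), it suffices to show that $f$ and $\Td f$ are homotopic as formal immersions on each $\pr N\times[-2\eps,2\eps]$, relative to the boundary.

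Identify the $(s,u)$-plane with $\C$ as a real vector space. The differential of \eqref{e-curl} has the form
\[T_p\Sigma\oplus\R\ni(v,a)\longmapsto(v,\ Bv+a\,re^{i\omega}),\]
where $B:T_p\Sigma\to\R^2$ is linear, $r>0$, and $\omega$ is a real function which vanishes near $s=-2\eps$. Any choice of $(\gamma,B,r,\omega)$ with $r>0$ defines a formal immersion. Let $(\Td\gamma,\Td B,\Td r,\Td\omega)$ be the data of $\Td f$; then $|\Td\omega|<\pi/2$.

For $f$ we have $\omega=0$ on (i) and $\omega=\vartheta-\pi/2$ on (ii). The second corner is a right turn by less than $\pi$, after which $s$ increases. Hence $|\omega+4\pi|<\pi/2$ on (iii). So the two sets of data agree near $s=\pm2\eps$, except that $\omega=\Td\omega-4\pi$ near $s=2\eps$.

Let $\mu(s)$ be a smooth function equal to $0$ near $-2\eps$ and to $-4\pi$ near $2\eps$. Linear interpolation from $(\gamma,B,r,\omega)$ to $(\Td\gamma,e^{i\mu}\Td B,\Td r,\Td\omega+\mu)$ is a homotopy of formal immersions, relative to the boundary. It ends at $({\rm id}_{T\Sigma}\oplus e^{i\mu(s)})\circ d\Td f$. Trivialize $T\Sigma$. Then $s\mapsto{\rm id}\oplus e^{i\mu(s)}$ is a loop in $SO(4)$ which does not depend on $p$. It represents twice the generator of $\pi_1(SO(4))=\Z/2$, and contracting it gives $d\Td f$.
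\end{proof}

\begin{lem}\label{l-ot}
If $\eps$ is small, then $\xi_f$ is overtwisted.
\end{lem}

\begin{proof}
Use $(p,\vartheta)\in\Sigma\times[-\frac{5\pi}2,-\frac\pi2]$ as coordinates on the corresponding part of $X$. There $\xi_f$ is the kernel of the pull-back $\alpha_\eps$ of
\[\frac1{2\eps}d^c\rho=\cos\vartheta\,d^cs+\sin\vartheta\,d^cu.\]
As $\eps\to0$, the forms $\alpha_\eps$ converge in $C^\infty$ to
\[\alpha_0=\cos\vartheta\,\sigma_1+\sin\vartheta\,\sigma_2,\qquad\sigma_1=d^cs|_{T\Sigma},\quad\sigma_2=d^cu|_{T\Sigma}.\]
Since $\Sigma$ is totally real, $(\sigma_1,\sigma_2)$ is a coframe on $\Sigma$. So $\alpha_0$ is a contact form.

By Theorem~\ref{t-graph}(2), $\sigma_2(\tau)>0$ and $dt(\tau)>0$. Thus $dt$ is nowhere a negative multiple of $\sigma_2$. Consequently there is a smooth function $\vartheta_0:\Sigma\to(-\frac{5\pi}2,-\frac\pi2)$ such that $\cos\vartheta_0\,\sigma_1+\sin\vartheta_0\,\sigma_2$ is a positive multiple of $dt$.

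The torus $\Sigma_0=\{\vartheta=\vartheta_0(p)\}$ bounds a solid torus in $X$, and a curve $K=\Sigma_0\cap\{t={\rm const}\}$ is a meridian of it. This curve is Legendrian for $\alpha_0$, and $\ker\alpha_0$ is transverse to $\Sigma_0$ along $K$. Hence the contact framing of $K$ is the framing given by $\Sigma_0$, which is also the framing given by the meridian disc.

For small $\eps$, the segment from $\alpha_0$ to $\alpha_\eps$ consists of contact forms, and the vector field in Gray's stability theorem tends to $0$ in $C^1$ as $\eps\to0$. Its flow is therefore defined near $K$ up to time one. It carries $K$, with its framing, to a Legendrian unknot for $\xi_f$ with $\tb=0$. Now apply Theorem~\ref{t-ct}(2).
\end{proof}

We compose $f$ with the collar map $V\to Y$. Together with Lemma~\ref{l-reg} and Lemma~\ref{l-ot}, this proves Theorem~\ref{t-main}.

\section{Contact surgery and the proof of Theorem~\ref{t-contact}}\label{s-contact}

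We begin with the overtwisted case.

\begin{lem}\label{l-otcase}
Theorem~\ref{t-contact} holds if $\xi$ is overtwisted.
\end{lem}

\begin{proof}
Let $f$ be given by Theorem~\ref{t-main}. The plane field $\xi_f$ is homotopic to $\xi_{f_0}$, hence to $\xi$. By Theorem~\ref{t-ct}(3), there is a diffeomorphism $h$ of $X$, isotopic to the identity, with $h_*\xi=\xi_f$. The immersion $f\circ h$ has the required properties.
\end{proof}

An arbitrary contact structure is reached from an overtwisted one by attaching a single handle. The following construction is standard.

\begin{lem}\label{l-cob}
Every closed connected contact three-manifold $(X,\xi)$ is obtained by Legendrian surgery on a knot $K'$ in an overtwisted manifold $(X',\xi')$, in such a way that
\begin{enumerate}
\item the class of $K'$ in $H_1(X';\Z)$ is a torsion element;
\item the trace $W$ is homotopy equivalent, relative to $X$, to $X\vee S^2$, and $c_1(W)$ vanishes on $S^2$.
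\end{enumerate}
\end{lem}

\begin{proof}
In a Darboux ball of $X$, stabilize the standard Legendrian unknot once with each sign. This gives an unknot $K$ with $\tb(K)=-3$ and $\rot(K)=0$. Let $(X',\xi')$ be the result of contact $(+1)$-surgery on $K$, and let $K'$ be the Legendrian core of the new solid torus. Legendrian surgery on $K'$ gives back $(X,\xi)$, with belt sphere $K$ (see~\cite{DG01},~\cite[Section 6.4]{Ge08}). The smooth surgery coefficient of $K$ is $-2$. So $X'=X\#\R P^3$, with $K'$ in the second summand, and (1) holds.

The knot $K$ is a stabilization of an unknot $L$ with $\tb(L)=-2$, and it lies in a standard neighbourhood of $L$. A Legendrian divide on the boundary torus of this neighbourhood has slope $-2$, and its contact framing is the framing given by the torus. After the surgery it is a meridian, hence an unknot with $\tb=0$. Thus $\xi'$ is overtwisted.

Finally, $W$ retracts onto the union of $X$ and the cocore. The sphere in (2) is the union of the cocore and a spanning disc of $K$. As the cocore is Lagrangian, $c_1(W)$ takes the value $\pm\rot(K)=0$ on this sphere.
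\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-contact}]
Take $X'$, $\xi'$, $K'$ and $W$ from Lemma~\ref{l-cob}, and let $D$ be the core. Give $W$ a compatible almost complex structure which preserves $\xi$ and $\xi'$. Then $D$ is totally real. Identify $TW|_X$ with $\R\oplus TX$ by an outward vector field, and $TW|_{X'}$ with $\R\oplus TX'$ by an inward vector field $\nu$.

\emph{Step 1: the lower boundary.} Homotopy classes of positive complex structures on $\R\oplus TX$ correspond to homotopy classes of oriented plane fields on $X$. Since $\xi$ is homotopic to $\xi_{f_0}$, the isomorphism $\Phi_{f_0}$ is homotopic to a complex linear one. By Lemma~\ref{l-cob}(2), we can extend $f_0$ to a map $g:W\to Y$ which is null-homotopic on $S^2$, and extend this isomorphism to a complex isomorphism
\[\Phi:TW\to g^*TY.\]

The restriction of $(g,\Phi)$ to $X'$ is a formal immersion with plane field $\xi'$. By Theorem~\ref{t-h}(1) and Lemma~\ref{l-otcase}, its class contains a strongly pseudoconvex immersion $f':X'\to Y$ with $\xi_{f'}=\xi'$. We deform $(g,\Phi)$ near $X'$, keeping $\Phi$ complex linear, so that $g|_{X'}=f'$ and $\Phi|_{X'}$ is homotopic to $\Phi_{f'}$ through real isomorphisms over $f'$.

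\emph{Step 2: the core.} Choose the collar of $f'$ so that $J\Phi_{f'}(\nu)$ is tangent to the hypersurface. Let $\dot K'$ be the tangent vector of $K'$. Since $K'$ is Legendrian, the section
\[\Delta=\Phi_{f'}(\nu)\wedge\Phi_{f'}(\dot K')\]
of $g^*\Lambda^2_\C TY$ over $K'$ has no zeros. We claim that it extends over $D$ without zeros.

The isomorphism $\Phi_{f'}$ maps $\xi'$ onto the complex tangent line, preserving orientations. It is homotopic, through isomorphisms with this property, to a complex linear isomorphism $\Phi'$. During the homotopy the wedge product of the images of $\nu$ and $\dot K'$ does not vanish. The function $\det(\Phi^{-1}\Phi'):X'\to\C^*$ has winding number zero on $K'$, by Lemma~\ref{l-cob}(1). Hence $\Delta$ is homotopic to $\Phi(\nu)\wedge\Phi(\dot K')$. We may take $\nu$ tangent to $D$ along $K'$. Then $\nu\wedge\dot K'$ extends to a nowhere zero real bivector on the totally real disc $D$, and the claim follows.

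Deform $g|_D$, keeping it fixed on $K'$, so that it is smooth and $dg(\nu)=\Phi_{f'}(\nu)$ along $K'$. It is then a totally real immersion near $K'$. The determinant induces an isomorphism $\pi_1(GL_2(\C))\to\pi_1(\C^*)$. So by the claim and Theorem~\ref{t-h}(3), $g|_D$ is homotopic, relative to a neighbourhood of $K'$, to a totally real immersion $g_D$.

\emph{Step 3: the upper boundary.} Glue the half $\{y\geq0\}$ of a thin collar of $f'$ to a thin normal disc bundle of $g_D$, identifying them near their common annulus by means of their maps to $Y$. We get a manifold $\widehat W\supset X'\cup D$ with boundary $X'$, and an equidimensional immersion $G:\widehat W\to Y$ which extends $f'$ and $g_D$. Give $\widehat W$ the induced complex structure. By Theorem~\ref{t-El}(1) we may regard $W$ as a domain in $\widehat W$, so that $f=G|_X$ is strongly pseudoconvex and $\xi_f=\xi$.

It remains to identify the regular homotopy class of $f$. The cobordism $W$ retracts onto $X'\cup D$, so $G|_W$ is homotopic to $g$ relative to $X'$. The real isomorphisms $dG$ and $\Phi$ are homotopic over $X'$. The only obstruction to extending this homotopy over $W$ lies in $\pi_2(SO(4))=0$. Restricting to $X$, we see that $(f,\Phi_f)$ and $(f_0,\Phi_{f_0})$ are homotopic. By Theorem~\ref{t-h}(1), $f$ is regularly homotopic to $f_0$.
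\end{proof}

\begin{proof}[Proof of Corollary~\ref{c-euler}]
If $f$ induces $\xi$, then $f^*TY\cong\C\oplus\xi$, so $f^*c_1(Y)=e(\xi)$. Conversely, complex vector bundles of rank two over $X$ are classified by $c_1$. So if $g^*c_1(Y)=e(\xi)$, there is a complex isomorphism $\C\oplus\xi\to g^*TY$. This is a formal immersion with plane field $\xi$. Theorem~\ref{t-h}(1) and Theorem~\ref{t-contact} give (1), and (2) is a special case.

For (3), let $Y$ be the Stein surface obtained from the ball by attaching a handle along a Legendrian unknot with $\rot=1$. Then $Y\simeq S^2$ and $c_1(Y)$ generates $H^2(Y;\Z)$ (see~\cite{Go98}). Since $S^2$ is the three-skeleton of $\C P^\infty$, there is a map $g:X\to Y$ with $g^*c_1(Y)=e(\xi)$. Apply (1) and compose with a holomorphic immersion $Y\to\C^3$. Such an immersion exists for every Stein surface~\cite{GE71}.
\end{proof}

\section{Eversion of spheres}\label{s-evert}

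This section contains the proof of Theorem~\ref{t-evert}. For the negative part we need a known consequence of the filling theorem, whose proof we include.

\begin{lem}\label{l-fill}
Let $n\geq3$ and let $f:X\to\C^n$ be a strongly pseudoconvex immersion of a closed connected $(2n-1)$-manifold. Then $X$ is the boundary of a smooth Stein domain $W$, and $f$ extends to a locally biholomorphic map of $W$ into $\C^n$.
\end{lem}

\begin{proof}
By the theorem of Rossi~\cite{Ro65} and Andreotti--Siu~\cite{AS70}, the pseudoconcave end of a thin collar of $f$ can be filled. That is, the collar is the complement of a compact set in a connected normal Stein space $\widehat V$, in which $X$ bounds a compact domain $W$. By Hartogs' theorem on normal Stein spaces (see~\cite{MP09}), the collar map extends to a holomorphic map $F:\widehat V\to\C^n$.

The set $E$ of points at which $F$ is not locally biholomorphic is analytic and compact, hence finite. Suppose that $q\in E$. Then $q$ is isolated in its fibre. So $F$ is a finite map from a connected neighbourhood $U$ of $q$ onto a ball centred at $F(q)$, and $U\setminus\{q\}$ is an unbranched covering of the punctured ball. This covering is connected by normality, and the punctured ball is simply connected. Thus there is only one sheet, and $F|_U$ is biholomorphic. Hence $E$ is empty.
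\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-evert}]
If $n=2$, apply Theorem~\ref{t-main} to $\iota$, with the orientation of $S^3$ reversed. The resulting immersion is strongly pseudoconcave for the standard orientation.

Let $n\geq3$ be odd and put $Z=S^n\times S^n$. We can write the tangent bundle of the first factor as $\eta\oplus\R$. Using $TS^n\oplus\R\cong\R^{n+1}$ on each factor, we get $TZ\cong\eta\oplus\R^{n+1}\cong\R^{2n}$. Identify a closed ball $B\subset Z$ with the unit ball of $\C^n$, and choose a trivialization of $TZ$ which is the standard one on $B$.

Put $W=Z\setminus{\rm Int}\,B$. By Theorem~\ref{t-h}(2), there is an immersion $G$ of a neighbourhood of $W$ into $\C^n$ whose differential is homotopic to this trivialization. By Theorem~\ref{t-h}(1), $G|_{\pr B}$ is regularly homotopic to $\iota$. The domain $W$ has one handle of index $0$ and two handles of index $n$. We apply Theorem~\ref{t-El}(2) to the complex structure pulled back by $G$. After composing $G$ with an isotopy, we may thus assume that $W$ is strongly pseudoconvex. Since $\pr B$ and $\pr W$ have opposite orientations, $G|_{\pr B}$ is strongly pseudoconcave.

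Finally, let $n\geq4$ be even, and suppose that $\iota$ is regularly homotopic to a strongly pseudoconcave immersion $f$. Apply Lemma~\ref{l-fill} to $f$ with the orientation reversed. Glue the resulting Stein domain $W$ to the unit ball $B$ along $S^{2n-1}$, and call the closed manifold so obtained $Z$. The maps to $\C^n$ trivialize $TB$ and $TW$, and the regular homotopy shows that the two trivializations are homotopic along the sphere. Hence $Z$ is parallelizable and $\chi(Z)=0$.

On the other hand, take real coefficients. Since $W$ is Stein, $H^k(W)=0$ for $k>n$. Since $\pr W$ is a sphere, for $0<k<n$ we have
\[H_k(W)\cong H_k(W,\pr W)\cong H^{2n-k}(W)=0.\]
As $n$ is even, $\chi(Z)=2+\dim H_n(W)>0$. This contradiction completes the proof.
\end{proof}

\end{document}
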